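\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ddb}{\partial\overline{\partial}}

\title[Balanced structures on homogeneous fibrations]{Balanced structures on homogeneous fibrations and K\"ahler forms of maximal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 53C30, 32M10}
\keywords{balanced, astheno-K\"ahler, SKT, complex homogeneous space}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fino, Grantcharov and Vezzoni which determines the balanced manifolds among the compact complex homogeneous spaces with an invariant volume form. The balanced metric is built from a K\"ahler form of maximal volume in a slice of the K\"ahler cone of the associated flag manifold, and no root systems are used. As an application, we obtain without numerical computations simply connected non-K\"ahler manifolds which are both balanced and astheno-K\"ahler. We also give a short proof of the classification of SKT Wang C-spaces.
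\end{abstract}

\maketitle

\section{Introduction}
Most compact complex homogeneous spaces have no K\"ahler metric, which makes them a good testing ground for weaker conditions. A Hermitian metric with fundamental form $F$ on a complex manifold of dimension $n$ is {\em balanced} if $dF^{n-1}=0$, {\em astheno-K\"ahler} if $\ddb F^{n-2}=0$, and {\em SKT} if $\ddb F=0$.

By a theorem of Guan \cite{Guan}, a compact complex homogeneous space $M$ with an invariant volume form is assembled from two torus bundles, one over a generalized flag manifold $X$ and one over a complex parallelizable manifold. Fino, Grantcharov and Vezzoni proved that $M$ is balanced exactly when no non-zero real combination of the characteristic classes of the first bundle lies in the closure of the K\"ahler cone of $X$ \cite[Theorem 5.2]{FGV}. (We follow the numbering of the arXiv version.) The purpose of this note is to give a simpler proof of this criterion.

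The proof in \cite{FGV} describes the invariant Hermitian and K\"ahler cones of $X$ in terms of roots, and finds by a separation argument an invariant Hermitian metric for which the characteristic forms are traceless. This metric need not be K\"ahler, and a theorem of Wolf and Gray \cite{WG} is used to see that it is balanced. It is then lifted to $M$ by means of \cite{AG} and a codifferential formula from \cite{GGP}. For spaces homogeneous under a compact group, Podest\`a \cite[Theorem 4.3]{Pod} and Lauret \cite[Section 7]{Lau} express the balanced condition through a weighted sum of positive roots.

Here we never leave the closed forms on $X$. The hypothesis of the criterion makes a certain affine slice of the closed K\"ahler cone compact. A point of maximal volume in this slice is a K\"ahler form for which the characteristic forms are primitive, and the Leibniz rule shows that it lifts to a balanced metric. The roots, the Hermitian cone, the separation argument, the Wolf--Gray theorem and the codifferential formula are no longer needed. Besides Guan's theorem, which defines the objects in the statement, we quote only the fact that $X$ is K\"ahler with all its cohomology of type $(p,p)$. The conclusion is also slightly stronger, since the metric on $X$ can always be taken K\"ahler.

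The idea of maximizing a volume to find balanced metrics is not new. Kwong \cite[Section 2]{Kw} maximizes the determinant on the invariant Aeppli slices of a locally homogeneous manifold which is already known to be balanced; see also \cite{DP}. Cao and Chen \cite[Section 4]{CC} do so for Hermitian-symplectic manifolds, and observe that a slice without semipositive directions is bounded. Lemma \ref{max} below uses the same linear algebra. Those papers work on the manifold itself and address the Fino--Vezzoni and Streets--Tian conjectures. Our contribution is to run the argument in the K\"ahler cone of the base, where it yields the criterion of \cite{FGV} with no analysis of the invariant forms on $M$.

Section 2 contains the complete proof of the criterion. The remaining sections treat two other results of \cite{FGV}. In Section 3 we show that every flag manifold with $b_2\geq3$ is the base of a simply connected non-K\"ahler manifold which is balanced and astheno-K\"ahler. This includes the space $SU(5)/T^2$ of \cite[Proposition 5.1]{FGV} and an example of real dimension $8$. In Section 4 we classify SKT Wang C-spaces without computing Hodge numbers.

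\section{Balanced metrics on homogeneous spaces with invariant volume}

A compact connected complex manifold is a {\em complex homogeneous space with invariant volume} if some Lie group acts on it transitively, preserving the complex structure and a volume form. We recall Guan's description of these spaces, in the form used in \cite[Section 5]{FGV}.

\begin{teo}[\cite{Guan}]\label{guan}
Every such space $M$ is the quotient of $G/H\times D_1$ by the anti-diagonal action of a compact complex torus $T$, where
$$
\pi_1\colon G/H\to X=G/K,\qquad \pi_2\colon D_1\to D
$$
are holomorphic principal $T$-bundles, $G$ is a compact connected Lie group acting by automorphisms of $\pi_1$, $X$ is a generalized flag manifold, and $D_1$, $D$ are compact complex parallelizable manifolds.
\end{teo}

Thus $M$ is a principal $T$-bundle over $X\times D$. Let $m,r,k$ be the complex dimensions of $X,D,T$, and let $n=m+r+k$. We omit pull-backs from the notation.

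The manifold $X$ is K\"ahler and all its cohomology is of type $(p,p)$ \cite[14.10]{BH}. In particular $\chi(X)>0$. Let $Z$ be the finite-dimensional space of closed $G$-invariant real $2$-forms on $X$, and let $P\subset Z$ be the closed cone of those which are semipositive $(1,1)$-forms. The following fact is standard.

\begin{lemm}\label{cone}
All forms in $Z$ are of type $(1,1)$. The map $Z\to H^2(X,\R)$ is an isomorphism, and it takes $P$ onto the closure of the K\"ahler cone.
\end{lemm}

\begin{proof}
Averaging over $G$ gives every class a representative in $Z$ of type $(1,1)$, and gives every K\"ahler class a positive one. An exact element of $Z$ is, again by averaging, the differential of an invariant $1$-form. This $1$-form has a zero because $\chi(X)\neq0$, so it vanishes identically. Hence the representatives are unique. Finally, $P$ is the closure of the set of positive forms in $Z$.
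\end{proof}

We call a connection $(\theta_1,\dots,\theta_{2k})$ on a holomorphic principal $T$-bundle {\em compatible} if the forms $\theta_{2a-1}+i\theta_{2a}$ are of type $(1,0)$; the components refer to complex linear coordinates on the Lie algebra of $T$.

On $G/H$, the orthogonal complement of the fibres for a $G\times T$-invariant Hermitian metric is a compatible connection. Its curvature forms $\omega_1,\dots,\omega_{2k}$ lie in $Z$, and their span $C$ corresponds under Lemma \ref{cone} to the real span of the characteristic classes of $\pi_1$.

On $D_1$, the $k$ holomorphic vector fields generating the action of $T$ extend to a global holomorphic frame. The $k$ forms dual to them, averaged over $T$, give a holomorphic connection. Its real curvature forms $\alpha_1,\dots,\alpha_{2k}$ on $D$ are therefore of type $(2,0)+(0,2)$.

The sum of the two connections vanishes in the anti-diagonal directions, so it descends to a compatible connection on $M$ with
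\begin{equation}\label{str}
d\theta_j=\omega_j+\alpha_j,\qquad j=1,\dots,2k.
\end{equation}
We put $\tau=\sum_{a=1}^k\theta_{2a-1}\wedge\theta_{2a}$. As usual, a $2$-form $\gamma$ on $X$ is {\em primitive} for a K\"ahler form $\kappa$ if $\gamma\wedge\kappa^{m-1}=0$. The metric in the next lemma is the one used in \cite{GGP,FGV}, and we check directly that it is balanced.

\begin{lemm}\label{lift}
If all the $\omega_j$ are primitive for a K\"ahler form $\kappa$ on $X$, then $M$ admits a balanced metric.
\end{lemm}

\begin{proof}
Let $\varphi_1,\dots,\varphi_r$ be a holomorphic coframe on $D$ and let $\eta=i\sum\varphi_a\wedge\overline\varphi_a$. A holomorphic $(r-1)$-form $\Phi$ on $D$ is closed, because $d\Phi$ is of type $(r,0)$ and $\int_Dd\Phi\wedge d\overline\Phi=0$. Since $\eta^{r-1}$ is a linear combination of forms $\Phi\wedge\overline\Phi$, it is closed too (cf.\ \cite{AG}).

The form $F=\kappa+\eta+\tau$ is a positive $(1,1)$-form on $M$, and $F^{n-1}$ is a linear combination, with constant coefficients, of
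$$
(\kappa^{m-1}\wedge\eta^{r})\wedge\tau^k,\qquad
(\kappa^{m}\wedge\eta^{r-1})\wedge\tau^k,\qquad
(\kappa^{m}\wedge\eta^{r})\wedge\tau^{k-1},
$$
where terms with a negative exponent are omitted. The three forms in parentheses are closed. Their products with $\omega_j+\alpha_j$ vanish, since $\omega_j\wedge\kappa^{m-1}=0$ by hypothesis and $\alpha_j\wedge\eta^{r-1}=0$ by type. By \eqref{str}, every term of $d\tau$ contains a factor $\omega_j+\alpha_j$. Hence $dF^{n-1}=0$.
\end{proof}

We can now state the criterion. The equivalence of (i) and (ii) is \cite[Theorem 5.2]{FGV}.

\begin{teo}\label{main}
Let $M$ be a compact complex homogeneous space with invariant volume, and let $\pi_1\colon G/H\to X$ be as in Theorem \ref{guan}. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ admits a balanced metric;
\item[(ii)] the real span of the characteristic classes of $\pi_1$ meets the closure of the K\"ahler cone of $X$ only at $0$;
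\item[(iii)] all the $\omega_j$ are primitive for some invariant K\"ahler form on $X$.
\end{enumerate}
\end{teo}

The K\"ahler form in (iii) is supplied by the next lemma. From now on we fix an invariant K\"ahler form $\kappa_0$ on $X$.

\begin{lemm}\label{max}
Let $V\subset Z$ be a linear subspace with $V\cap P=\{0\}$. Then $\kappa_0+V$ contains a K\"ahler form for which every element of $V$ is primitive.
\end{lemm}

\begin{proof}
We may assume $m>0$. The closed set $\Sigma=(\kappa_0+V)\cap P$ is bounded. Indeed, if $\gamma_\nu\in\Sigma$ and $|\gamma_\nu|\to\infty$, then a limit point of $\gamma_\nu/|\gamma_\nu|$ is a unit vector in $V\cap P$.

For $\gamma\in Z$ the ratio $\gamma^m/\kappa_0^m$ is a constant, by invariance. Let $\kappa$ maximize it on $\Sigma$. The maximum is at least $1$, so the semipositive form $\kappa$ is positive. For $\gamma\in V$ and small $|t|$ we then have $\kappa+t\gamma\in\Sigma$, and therefore
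\[
0=\frac{d}{dt}\Big|_{t=0}(\kappa+t\gamma)^m=m\,\gamma\wedge\kappa^{m-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{cone}, condition (ii) says that $C\cap P=\{0\}$. So (ii) implies (iii) by Lemma \ref{max}, and (iii) implies (i) by Lemma \ref{lift}.

The remaining implication is the easy half of Michelsohn's criterion \cite{Mi}. Let $F$ be the fundamental form of any balanced metric on $M$, and let $\gamma=\sum c_j\omega_j\in P$. We have $\alpha_j\wedge F^{n-1}=0$ by type, so \eqref{str} and Stokes' theorem give
$$
\int_M\gamma\wedge F^{n-1}=\sum_jc_j\int_Md\theta_j\wedge F^{n-1}=0.
$$
The form $\gamma\wedge F^{n-1}$ is non-negative, and it is positive wherever $\gamma\neq0$. Hence $\gamma=0$, which proves (ii).
\end{proof}

\begin{remark}
The same integral gives \cite[Corollary 5.1]{FGV}: if $M$ is balanced and $X$ is not a point, then $c_1(M)\neq0$ in $H^2(M,\R)$. Indeed, the tangent bundle of $D$ and the vertical bundle of $M\to X\times D$ are trivial, so $c_1(M)$ is the pull-back of $c_1(X)$. As $X$ is Fano, this class is represented by a K\"ahler form $\rho$ of $X$, and $\int_M\rho\wedge F^{n-1}>0$.
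\end{remark}

\section{Spaces with both balanced and astheno-K\"ahler metrics}

The question whether a compact non-K\"ahler manifold can have both a balanced and an astheno-K\"ahler metric comes from \cite{STW}, and was answered in \cite{FGV} and \cite{LU}. The simply connected example of \cite{FGV} rests on the signs of two intersection numbers on $SU(5)/T^4$. We keep the idea of using two classes whose squares have opposite signs, but we find the classes from Lemma \ref{max}. The existence of balanced homogeneous spaces over flag manifolds with $b_2\geq3$ is due to Podest\`a \cite[Theorem 4.3]{Pod}.

In the rest of the paper $D$ is a point and $M=G/H$. Then the differential of $\zeta_a=\theta_{2a-1}+i\theta_{2a}$ is of type $(1,1)$, and from $\tau=\frac i2\sum\zeta_a\wedge\overline\zeta_a$ we get the familiar identity (cf.\ \cite{GGP} and \cite[Section 3]{FGV})
\begin{equation}\label{ddbar}
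i\ddb\tau=-\frac12\sum_{j=1}^{2k}\omega_j^2 .
\end{equation}

\begin{prop}\label{ak}
Let $X=G/K$ be a generalized flag manifold with $b_2(X)\geq3$, where $G$ is compact and simply connected. There is a simply connected principal $T^2$-bundle $M=G/H$ over $X$, with an invariant complex structure, which admits a balanced metric and an astheno-K\"ahler metric but no SKT metric. In particular $M$ is not K\"ahler.
\end{prop}

\begin{proof}
Flag manifolds of dimension at most $2$ have $b_2\leq2$, so $m\geq3$. Define a quadratic form $Q$ on $Z$ by $\gamma^2\wedge\kappa_0^{m-2}=Q(\gamma)\kappa_0^m$. If $\lambda_1\leq\dots\leq\lambda_m$ are the eigenvalues of $\gamma$ with respect to $\kappa_0$, then
\begin{equation}\label{Q}
m(m-1)\,Q(\gamma)=\Big(\sum\lambda_i\Big)^2-\sum\lambda_i^2 .
\end{equation}

We first find a plane $C\subset Z$ with $C\cap P=\{0\}$ on which $Q$ takes both signs. Take $\gamma\in Z$ outside $\R\kappa_0$. The forms $\gamma-\lambda_1\kappa_0$ and $\lambda_m\kappa_0-\gamma$ are semipositive and degenerate, and their sum has rank $m\geq3$. So one of them, say $a_0$, has rank at least $2$, and $Q(a_0)>0$ by \eqref{Q}. For small $\varepsilon>0$ the form $a=a_0-\varepsilon\kappa_0$ is indefinite and $Q(a)>0$. By Lemma \ref{max}, $a$ is primitive for an invariant K\"ahler form $\kappa_1$. Since $\dim Z\geq3$, some non-zero $b\in Z$ is primitive for both $\kappa_0$ and $\kappa_1$, and $Q(b)<0$ by \eqref{Q}. The plane $C$ spanned by $a$ and $b$ consists of $\kappa_1$-primitive forms, so $C\cap P=\{0\}$.

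Both properties of $C$ are open, so after a perturbation $C$ is rational. Let $M$ be the $T^2$-bundle whose Chern classes are a basis of $C\cap H^2(X,\Z)$. This lattice is a direct summand of $H^2(X,\Z)$. Hence $\pi_2(X)=H_2(X,\Z)$ maps onto $\pi_1(T^2)$, and $M$ is simply connected. Since $H^2(X,\Z)={\rm Hom}(K,S^1)$, we have $M=G/H$, where $H$ is the kernel of a surjection $K\to T^2$. It is connected because $\pi_1(M)=0$.

Choose a basis $\omega_1,\omega_2$ of $C$ with $Q(\omega_1)=1$ and $Q(\omega_2)=-1$. In a suitable real basis of the Lie algebra of $T^2$, an invariant connection has components with $d\theta_j=\omega_j$. Declare $\theta_1+i\theta_2$ and the $(1,0)$-forms of $X$ to be of type $(1,0)$. Their differentials have no $(0,2)$-part, so this is an invariant complex structure, and it makes $M\to X$ a holomorphic principal bundle. Here $n=m+1$.

By Theorem \ref{main}, $M$ is balanced and $\omega_1,\omega_2$ are primitive for an invariant K\"ahler form $\kappa$. The metric $\kappa_0+\tau$ is astheno-K\"ahler, because $\tau^2=0$ and \eqref{ddbar} give
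$$
i\ddb(\kappa_0+\tau)^{m-1}=-\frac{m-1}{2}\big(Q(\omega_1)+Q(\omega_2)\big)\kappa_0^m=0 .
$$
Finally, \eqref{ddbar} and \eqref{Q}, with $\kappa$ in place of $\kappa_0$, give $i\ddb(\tau\wedge\kappa^{m-2})=c\,\kappa^m$ with $c>0$. Integrating by parts, an SKT form $F$ would satisfy $\int_MF\wedge\kappa^m=0$, which contradicts its positivity.
\end{proof}

\begin{ex}
For $X=SU(5)/T^4$ we obtain a space $SU(5)/T^2$ as in \cite[Proposition 5.1]{FGV}. For $X=(\mathbb{CP}^1)^3$ we obtain an example of real dimension $8$, which can be written down using the coefficients of the nilmanifold in \cite[Example 4.1]{FGV}. Let $\sigma_1,\sigma_2,\sigma_3$ be the Fubini--Study forms of area $1$ on the factors, and put
$$
\omega_1=\sigma_1+\sigma_2-2\sigma_3,\qquad \omega_2=\sigma_2-\sigma_3 .
$$
Then $M$ is the quotient of $SU(2)^3$ by a diagonal circle. The metric $\sigma_1+\sigma_2+\sigma_3+\tau$ is balanced, and $\sigma_1+\sigma_2+5\sigma_3+\tau$ is astheno-K\"ahler.
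\end{ex}

\section{SKT metrics on Wang C-spaces}

By a {\em Wang C-space} we mean a compact complex manifold with finite fundamental group on which a compact Lie group acts transitively by biholomorphisms. The following result is \cite[Theorem 6.1]{FGV}.

\begin{teo}\label{skt}
If a Wang C-space admits an SKT metric, then it has a finite cover biholomorphic to the product of a generalized flag manifold and a compact Lie group with a left-invariant complex structure.
\end{teo}

The proof in \cite{FGV} goes through the Hodge numbers $h^{3,0}$ and $h^{2,1}$. Lauret \cite{Lau} reports a counterexample to one of its lemmas, and proves a more general classification by describing the kernel of $\ddb$ in terms of roots. We retain from \cite{FGV} the use of Weyl-invariant quadratic polynomials, and apply it directly to the relation which the metric provides through \eqref{ddbar}.

We need two classical results. By Wang \cite{Wa}, a finite cover of a C-space has the form $G/H$, with $G$ compact, simply connected and semisimple and $H$ connected. Moreover $[K,K]\subset H\subset K$ for the centralizer $K$ of some torus, and $G/H\to X=G/K$ is a holomorphic principal bundle with group $T=K/H$. Let $S\subset K$ be a maximal torus of $G$, with Lie algebra $\mathfrak s$ and Weyl group $W$. By Borel \cite{Bo}, the kernel of the Chern--Weil map ${\rm Sym}(\mathfrak s^*)\to H^*(G/S,\R)$ is the ideal generated by the $W$-invariant polynomials without constant term.

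\begin{proof}[Proof of Theorem $\ref{skt}$]
Lift the SKT form $F$ to $G/H$ and average it over $G\times T$. Use the connection orthogonal to the fibres, and unitary coordinates on the Lie algebra of $T$. Then $F=F_X+\tau$ for a form $F_X$ on $X$, and \eqref{ddbar} shows that $\sum\omega_j^2=2i\ddb F_X$ is exact on $X$.

Let $\xi_1,\dots,\xi_{2k}\in\mathfrak s^*$ be the components of the projection $\mathfrak s\to\mathfrak k/\mathfrak h$. The pull-back of $[\omega_j]$ to $G/S$ is the Chern--Weil class of $\xi_j$, so $q=\sum\xi_j^2$ lies in Borel's ideal. As $G$ is semisimple, there is no non-zero invariant linear form, and so $q$ is itself $W$-invariant. Its null space $\mathfrak s\cap\mathfrak h$ is therefore $W$-stable.

The Cartan subalgebras of the simple factors of $G$ are irreducible and pairwise inequivalent $W$-modules. Hence we can write $G=G_1\times G_2$ and $\mathfrak s=\mathfrak s_1\oplus\mathfrak s_2$ with $\mathfrak s\cap\mathfrak h=\mathfrak s_2$. Being a centralizer, $K$ splits as $K_1\times K_2$. The semisimple algebra $[\mathfrak k_1,\mathfrak k_1]\subset\mathfrak h$ has a Cartan subalgebra contained in $\mathfrak s_1\cap\mathfrak h=0$, so $\mathfrak k_1=\mathfrak s_1$. On the other hand $\mathfrak k_2=\mathfrak s_2+[\mathfrak k_2,\mathfrak k_2]\subset\mathfrak h$. It follows that $\mathfrak h=\mathfrak k_2$, and so $G/H=G_1\times G_2/K_2$.

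At the origin, the isotropy group $K_2$ acts trivially on $\mathfrak g_1$ and has no non-zero fixed vector in $\mathfrak g_2/\mathfrak k_2$. The complex structure commutes with this action, so it preserves both summands. Being $G$-invariant, it is a product structure.
\end{proof}

\end{document}
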